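\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{assumption}[Thm]{Assumption}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\hP}{\widehat{P}}

\title{One-Step Contraction for Preconditioned Hamiltonian Monte Carlo
in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Glatt-Holtz and Mondaini \cite{GM22} on
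the geometric ergodicity of exact preconditioned Hamiltonian Monte Carlo on a
Hilbert space, including its law of large numbers and central limit theorem.
For an explicit coupling and an explicit distance-like function $d<1$, one step
of the chain takes $d$ to at most $d-\delta d(1-d)$ in expectation. This
inequality holds at all scales, and a Lyapunov weight turns it into a strict
one-step contraction. The proof uses no splitting into low and high modes and
no change of measure on path space, and it does not invoke the weak Harris
theorem. The same coupling reduces the limit theorems to the stationary case.
The integration time may be $\sqrt{12}$ times as long as in \cite{GM22}.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many sampling problems, notably those from Bayesian inversion for partial
differential equations \cite{Stu10}, concern a measure on a function space that
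has a density with respect to a Gaussian. A Markov chain Monte Carlo method that
is defined on the function space itself, and mixes geometrically there, can be
expected to remain efficient as the discretization is refined. Proving such
mixing takes some care. The laws of the chain from two different starting points
are typically mutually singular, so arguments in total variation fail.

Beskos, Pinski, Sanz-Serna and Stuart \cite{BPSS11} introduced a preconditioned
version of Hamiltonian Monte Carlo (HMC) \cite{DKPR87} that is defined on a
Hilbert space. We know of two proofs that this chain, with exactly integrated
dynamics, mixes geometrically without any convexity assumption. Bou-Rabee and
Eberle \cite{BE21}, building on \cite{BEZ20}, couple the high modes synchronously
and the low modes by a shift or a reflection. They obtain a contraction for a
concave distance with a quadratic weight. Glatt-Holtz and Mondaini \cite{GM22}
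steer the low modes over many steps, bound the cost of steering by Girsanov's
theorem, and conclude by the weak Harris theorem \cite{HMS11}. Their result
allows polynomial and quadratic-exponential weights and includes a strong law of
large numbers (SLLN) and a central limit theorem (CLT). The Metropolis-adjusted
algorithm is treated in \cite{Pid20} under a convexity-type condition. The weak
Harris approach is also used for other function space samplers \cite{HSV14},
recently in \cite{CGMS26}, which refers to \cite{GM22} for the limit theorems.

The purpose of this paper is to prove the main theorem of \cite{GM22}, in full,
by a simpler argument.

\subsection{Overview of the Main Result}

Let $\HH$ be a real separable Hilbert space with norm $|\cdot|$, and let
$\mu_0=\mN(0,\cC)$ be a centered Gaussian measure on it. The target measure is
\begin{equation}\label{eq:mu}
  \mu(dx)\propto e^{-U(x)}\mu_0(dx).
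\end{equation}
Write $q_t(x,v)$ for the solution of
\begin{equation}\label{eq:dyn}
  \ddot q_t=-q_t-\cC DU(q_t),\qquad q_0=x,\quad \dot q_0=v.
\end{equation}
For a fixed integration time $T>0$, exact preconditioned HMC is the Markov chain
with kernel
\begin{equation}\label{eq:P}
  P(x,\cdot)=\text{law of }q_T(x,v),\qquad v\sim\mu_0 .
\end{equation}
Given $\varepsilon>0$ and a weight $V\geq0$, put
\begin{equation}\label{eq:rho}
  \rho(x,y)=\frac{|x-y|}{\varepsilon}\wedge1,\qquad
  \trho(x,y)=\sqrt{\rho(x,y)\,\bigl(1+V(x)+V(y)\bigr)},
\end{equation}
and let $\Wass_{\trho}(\nu_1,\nu_2)$ be the infimum of $\E\trho(X,Y)$ over all
couplings of $X\sim\nu_1$ and $Y\sim\nu_2$. Here is a short form of the result.
The complete statement is Theorem~\ref{thm:main}.

\begin{Thm}\label{thm:intro}
Suppose that $U$ is bounded below, that $DU$ is Lipschitz, and that
$|x|^2+\langle x,\cC DU(x)\rangle\geq L_2|x|^2-L_3$ for some $L_2>0$ and
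$L_3\geq0$. Let $V(x)=|x|^i$ with $i\geq1$, or $V(x)=e^{\eta|x|^2}$ with
$\eta>0$ small. Then for all sufficiently small $T>0$ and all
$\varepsilon\in(0,1]$ there are $C_1,C_2>0$ such that
\[
  \Wass_{\trho}(\nu_1P^n,\nu_2P^n)\leq C_1e^{-C_2n}\,\Wass_{\trho}(\nu_1,\nu_2)
\]
for all $n$ and all probability measures $\nu_1,\nu_2$. Observables that are
Lipschitz with respect to $\trho$ satisfy the SLLN and the CLT from every
starting point.
\end{Thm}

\subsection*{Overview of the Proof}

We couple two copies of the chain for one step. Let $L_1$ be the Lipschitz
constant of $DU$, and measure the separation $z=x-y$ of the copies in the
equivalent norm
\[
  \|z\|^2=\langle z,(I+L_1\cC)^{-1}z\rangle .
\]
A linear shift of the velocity of the second copy contracts this norm by the
factor $1-2\delta$, where $\delta=T^2/12$. The shift has Cameron--Martin norm at
most $r=\sqrt{L_1}\|z\|/T$, so a coupling of the two velocities can realize it
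with probability at least $e^{-r-r^2/2}$. Define $\phi$ by
$\delta\phi=r+r^2/2$. Then, with probability at least $e^{-\delta\phi}$, the new
value $\phi'$ is at most $(1-2\delta)\phi$. Whatever happens otherwise,
\[
  \E e^{-\phi'}\geq e^{-\delta\phi}e^{-(1-2\delta)\phi}=e^{-(1-\delta)\phi}.
\]
For $d=1-e^{-\phi}$ this gives $\E d'\leq d-\delta d(1-d)$. Thus $d$ never grows
in mean, and it contracts uniformly on bounded sets. A Lyapunov weight supplies
the contraction elsewhere.

This one inequality replaces the contractivity and smallness estimates of
\cite{GM22}, the auxiliary process and entropy bounds behind them, and the tuning
of $\varepsilon$ and of the number of steps. In contrast with \cite{BE21}, we
need no estimate on the trajectories when the shift fails. Because the
contraction holds along an actual Markov coupling, the chain from any point can
be compared with a stationary chain. The classical stationary limit theorems then
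replace the non-stationary martingale analysis of \cite[Appendix~A]{GM22}.

Several ingredients are borrowed. Shifting the velocity with maximal probability
is the idea of \cite{BEZ20,BE21}, and Lemma~\ref{lem:gauss} is a variant of their
reflection coupling. The factor $\cot T$ in our shift is mentioned in both
\cite{BE21} and \cite{GM22}, and both papers use an adapted norm, built from a
spectral projection. Our norm is a quadratic $K$-functional from interpolation
theory \cite{BL76}, and the shift resembles the regularized controls of
\cite{HM06}. Designing a distance to fit a coupling is a well-established method;
see \cite{Ebe16}, \cite[Section~3.1.1]{KS12}, and \cite{HMW21}, where the profile
$1-e^{-cr}$ appears. The square-root Lyapunov weighting is from \cite{HMS11}. Its
use with a coupling that never expands the distance follows
\cite[Chapter~20]{DMPS18}; see also \cite{But14,DFM16}. The martingale
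decomposition is that of \cite{GL78}, and transferring a CLT by coupling is
standard; see, e.g., \cite{CHW20}. Our contribution is the choice of the norm and
of $d$, which reduces the contraction estimate to
Propositions~\ref{prop:steer} and~\ref{prop:logistic}.

\subsection*{Organization of the Manuscript}

Section~\ref{sec:prelim} states the assumptions. Section~\ref{sec:apriori} proves
two bounds on \eqref{eq:dyn}. The first gives the Lyapunov functions of
Section~\ref{sec:lyap}, and the second gives the coupling inequality of
Section~\ref{sec:contr}. The main theorem is proved in Section~\ref{sec:main},
with the statements on observables in Appendix~\ref{sec:obs}.
Section~\ref{sec:outlook} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

We set out the hypotheses and the standard facts that will be used.

\subsection{The Gaussian reference measure}

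\begin{assumption}\label{ass:C}
The operator $\cC$ on $\HH$ is symmetric, strictly positive and trace class, with
eigenvalues $\lambda_1\geq\lambda_2\geq\dots$. A number $\gamma\in[0,1/2)$ is
fixed for which $\sum_j\lambda_j^{1-2\gamma}<\infty$.
\end{assumption}

Let $\HH_\gamma=\cC^\gamma\HH$, with inner product
$\langle x,y\rangle_\gamma=\langle\cC^{-\gamma}x,\cC^{-\gamma}y\rangle$ and norm
$|\cdot|_\gamma$. The dual norm is $|f|_{-\gamma}=|\cC^\gamma f|$. We use two
facts about $\mu_0$; see \cite[Chapter~2]{DZ14}. The first is
\begin{equation}\label{eq:fernique}
  \int e^{t|v|^2}\mu_0(dv)=\prod_j(1-2t\lambda_j)^{-1/2}<\infty
  \qquad\text{for }t<\frac1{2\lambda_1}.
\end{equation}
The second is the Cameron--Martin formula: for $\xi\in\HH$,
\begin{equation}\label{eq:CM}
  \frac{d\mN(\cC\xi,\cC)}{d\mu_0}(v)
  =\exp\Bigl(\langle\xi,v\rangle-\tfrac12|\cC^{1/2}\xi|^2\Bigr).
\end{equation}

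\subsection{Conditions on the potential and the integration time}

\begin{assumption}\label{ass:U}
The function $U:\HH_\gamma\to\RR$ is Fr\'echet differentiable, and there are
$L_1,L_2>0$ and $L_3\geq0$ such that, for all $x,y\in\HH_\gamma$,
\begin{itemize}
\item[(U1)] $|DU(x)-DU(y)|_{-\gamma}\leq L_1|x-y|_\gamma$;
\item[(U2)] $|x|_\gamma^2+\langle x,\cC DU(x)\rangle_\gamma
  \geq L_2|x|_\gamma^2-L_3$;
\item[(U3)] $U+\alpha|\cdot|_\gamma^2$ is bounded below for every $\alpha>0$.
\end{itemize}
\end{assumption}

The Hessian bound assumed in \cite{GM22} implies (U1) with the same constant.
Conditions (U2) and (U3) are the dissipativity and integrability conditions of
that paper. On the integration time we impose
\begin{equation}\label{eq:T}
  0<T\leq\frac{\sqrt{L_2}}{\sqrt2\,\Lambda},
  \qquad\text{where }\Lambda=1+\lambda_1^{1-2\gamma}L_1 .
\end{equation}
Both assumptions and \eqref{eq:T} are in force throughout.

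\begin{Rmk}\label{rmk:gamma}
It is enough to treat $\gamma=0$. As a measure on $\HH_\gamma$, $\mu_0$ is
centered Gaussian with trace class covariance $\cC'=\cC^{1-2\gamma}$. The
gradient of $U$ in $\HH_\gamma$ is $\nabla U=\cC^{2\gamma}DU$. It is
$L_1$-Lipschitz on $\HH_\gamma$, and $\cC'\nabla U=\cC DU$. So replacing
$(\HH,\cC,\gamma)$ by $(\HH_\gamma,\cC',0)$ leaves the chain, the target and the
constants $L_1,L_2,L_3,\Lambda$ unchanged. We take $\gamma=0$ from now on, except
in the statements of Theorem~\ref{thm:main} and Remark~\ref{rmk:compare}.
\end{Rmk}

\subsection{Well-posedness and invariance}

The map $F(x)=x+\cC DU(x)$ is $\Lambda$-Lipschitz. Hence \eqref{eq:dyn} has a
unique global solution, continuous in $(x,v)$, and $P$ is a Markov kernel. By
(U2),
\[
  L_2|x|^2-L_3\leq\langle x,F(x)\rangle\leq\langle x,F(0)\rangle+\Lambda|x|^2 .
\]
Taking $x=-F(0)/(2\Lambda)$ gives $|F(0)|^2\leq4\Lambda L_3$. Letting
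$|x|\to\infty$ gives $L_2\leq\Lambda$, so that \eqref{eq:T} implies
\begin{equation}\label{eq:T2}
  \Lambda T^2=(1+\lambda_1L_1)T^2\leq\tfrac12 .
\end{equation}

The next result is from \cite{BPSS11} and is quoted in \cite{GM22}. We recall its
Galerkin proof for completeness.

\begin{Prop}\label{prop:inv}
Formula \eqref{eq:mu} defines a probability measure, and $\mu P=\mu$.
\end{Prop}

\begin{proof}
Let $\Pi_N$ project onto the first $N$ eigenvectors of $\cC$, and let $q^N_t$
solve \eqref{eq:dyn} with $U\circ\Pi_N$ in place of $U$. On the range of $\Pi_N$
this flow preserves phase space volume and the energy
$U(q)+\frac12|\cC^{-1/2}q|^2+\frac12|\cC^{-1/2}\dot q|^2$. On the complement it
is a rotation of $(q,\dot q)$, which preserves the product Gaussian measure.
Hence, for bounded continuous $f$,
\[
  \iint f(q^N_T(x,v))\,e^{-U(\Pi_Nx)}\mu_0(dx)\mu_0(dv)
  =\int f(x)\,e^{-U(\Pi_Nx)}\mu_0(dx).
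\]
The truncated forces are $\Lambda$-Lipschitz and converge pointwise to $F$, so
$q^N_T\to q_T$ pointwise by Gr\"onwall's inequality. By (U3) and
\eqref{eq:fernique}, the densities are dominated by a fixed integrable function.
Let $N\to\infty$.
\end{proof}

\section{A Priori Bounds for the Hamiltonian Flow}\label{sec:apriori}

The first bound concerns a single trajectory.

\begin{Prop}\label{prop:drift}
Let $\kappa_0=1-L_2T^2/4\in(0,1)$. There is $K_0=K_0(\Lambda,L_2,L_3,T)$ such that
\begin{equation}\label{eq:drift}
  |q_T(x,v)|\leq\kappa_0|x|+\tfrac43T|v|+K_0\qquad\text{for all }x,v\in\HH .
\end{equation}
\end{Prop}

\begin{proof}
Put $\tau=T^2/2$, so that $L_2\tau\leq\Lambda\tau\leq1/4$ and
$\Lambda^2\tau\leq L_2/4$. Let $m=\max_{[0,T]}|q_t-x|$. For $t\in[0,T]$,
\[
  \Bigl|q_t-x-tv+\frac{t^2}2F(x)\Bigr|
  =\Bigl|\int_0^t(t-s)\bigl(F(q_s)-F(x)\bigr)ds\Bigr|\leq\Lambda\tau m\leq\frac m4 .
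\]
Hence $m\leq\frac43(T|v|+\tau|F(x)|)$, and
\[
  |q_T|\leq|x-\tau F(x)|+T|v|+\Lambda\tau m
  \leq|x-\tau F(x)|+\tfrac43\Lambda\tau^2|F(x)|+\tfrac43T|v| .
\]
Write $c$ for constants depending only on $\Lambda,L_2,L_3,T$. Since
$|F(x)|\leq\Lambda|x|+c$, the middle term is at most $\frac13L_2\tau|x|+c$. By
(U2),
\[
  |x-\tau F(x)|^2\leq(1-2L_2\tau+\Lambda^2\tau^2)|x|^2+c(1+|x|)
  \leq\bigl((1-\tfrac78L_2\tau)|x|+c\bigr)^2 .
\]
As $\frac78-\frac13>\frac12$, this proves \eqref{eq:drift}.
\end{proof}

The second bound compares two trajectories. Set
\[
  B=(L_1\cC)^{1/2},\qquad \|z\|^2=\langle z,(I+B^2)^{-1}z\rangle ,
\]
so that $\|z\|\leq|z|\leq\sqrt\Lambda\,\|z\|$. If $u=(I+B^2)^{-1}z$, then
\begin{equation}\label{eq:split}
  z=u+B^2u,\qquad \|z\|^2=\langle u,z\rangle=|u|^2+|Bu|^2 .
\end{equation}
If also $z=f+Bg$, then $\|z\|^2=\langle u,f\rangle+\langle Bu,g\rangle
\leq\|z\|(|f|^2+|g|^2)^{1/2}$. Therefore
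\begin{equation}\label{eq:min}
  \|f+Bg\|^2\leq|f|^2+|g|^2\qquad\text{for all }f,g\in\HH .
\end{equation}
We shift the velocity so that the linear flow cancels the smooth part $B^2u$ of
the separation at time $T$. The remainder $u$ contracts by $\cos T$ on its own,
and the nonlinearity only creates a new smooth part.

\begin{Prop}\label{prop:steer}
For $x,y\in\HH$ let
\begin{equation}\label{eq:xi}
  \xi=L_1\cot T\,(I+B^2)^{-1}(x-y).
\end{equation}
Then $|\cC^{1/2}\xi|\leq\sqrt{L_1}\,\|x-y\|/T$ and, for every $v\in\HH$,
\[
  \|q_T(x,v)-q_T(y,v+\cC\xi)\|\leq\Bigl(1-\frac{T^2}6\Bigr)\|x-y\| .
\]
\end{Prop}

\begin{proof}
Decompose $z=x-y$ as in \eqref{eq:split}. Then $\cC\xi=\cot T\,B^2u$ and
$\cC^{1/2}\xi=\sqrt{L_1}\cot T\,Bu$. The first claim follows because
$0<\cot T\leq1/T$.

Let $z_t=q_t(x,v)-q_t(y,v+\cC\xi)$ and $m=\max_{[0,T]}|z_t|$. Since
$z_0=u+B^2u$ and $\dot z_0=-\cot T\,B^2u$, Duhamel's formula gives
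\begin{equation}\label{eq:duhamel}
  z_t=u\cos t+\frac{\sin(T-t)}{\sin T}B^2u-B^2w_t,
\end{equation}
where
\[
  w_t=\frac1{L_1}\int_0^t\sin(t-s)
  \bigl[DU(q_s(x,v))-DU(q_s(y,v+\cC\xi))\bigr]ds .
\]
By (U1), $|w_t|\leq T^2m/2$ on $[0,T]$. By \eqref{eq:T2}, the operator $TB$ has
norm at most $1/\sqrt2$. Thus \eqref{eq:duhamel} yields
$m\leq|u|+|B^2u|+m/4$, and
\[
  |Bw_T|^2\leq\frac{T^2m^2}8\leq\frac29T^2\bigl(|u|+|B^2u|\bigr)^2
  \leq\frac49T^2|u|^2+\frac29|Bu|^2 .
\]
At $t=T$, \eqref{eq:duhamel} reads $z_T=u\cos T-B(Bw_T)$. By \eqref{eq:min} and
\eqref{eq:split},
\[
  \|z_T\|^2\leq\Bigl(\cos^2T+\frac49T^2\Bigr)|u|^2+\frac29|Bu|^2
  \leq\Bigl(1-\frac{T^2}3\Bigr)\|z\|^2 ,
\]
where we used $T^2\leq1/2$ and $\sin^2T\geq T^2-T^4/3\geq\frac56T^2$. Take square
roots.
\end{proof}

\section{Foster--Lyapunov Structure}\label{sec:lyap}

All the weights we need come from \eqref{eq:drift} by convexity.

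\begin{Def}
A measurable $V:\HH\to[0,\infty)$ is a \emph{Lyapunov function} if
\begin{equation}\label{eq:lyap}
  PV\leq\kappa V+K\qquad\text{for some }\kappa\in[0,1)\text{ and }K>0 .
\end{equation}
\end{Def}

Iterating gives $P^nV\leq\kappa^nV+K/(1-\kappa)$. Thus any invariant probability
measure $\nu$ satisfies
$\int(V\wedge m)\,d\nu\leq\int\bigl(\kappa^nV+\frac K{1-\kappa}\bigr)\wedge m\,d\nu$.
Letting $n\to\infty$ and then $m\to\infty$, we get
\begin{equation}\label{eq:moment}
  \int V\,d\nu\leq\frac K{1-\kappa}.
\end{equation}

\begin{Prop}\label{prop:lyap}
The functions $|x|^i$, for $i\geq1$, and $e^{\eta|x|^2}$, for
$0<\eta<L_2/(16\lambda_1)$, are Lyapunov functions.
\end{Prop}

\begin{proof}
Let $Z=\frac43T|v|+K_0$, with $v\sim\mu_0$. By \eqref{eq:drift} and the convexity
of $t\mapsto t^i$,
\[
  |q_T(x,v)|^i\leq\kappa_0|x|^i+(1-\kappa_0)^{1-i}Z^i .
\]
Taking expectations settles the first case. For $V=e^{\eta|x|^2}$, use $i=2$ to
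get $PV\leq AV^{\kappa_0}$, where $A=\E\exp(\eta Z^2/(1-\kappa_0))$. The
coefficient of $|v|^2$ in this exponent is $64\eta/(9L_2)<1/(2\lambda_1)$, so
$A<\infty$ by \eqref{eq:fernique}. Young's inequality gives
$AV^{\kappa_0}\leq\kappa_0V+A^{1/(1-\kappa_0)}$.
\end{proof}

\section{A Pointwise Contractivity Bound for the Markovian Dynamics}
\label{sec:contr}

A \emph{coupling kernel} for $P$ is a Markov kernel $\hP$ on $\HH\times\HH$ such
that $\hP((x,y),\cdot)$ has marginals $P(x,\cdot)$ and $P(y,\cdot)$. Each
component of a chain with kernel $\hP$ is then a Markov chain with kernel $P$.
Let $\delta=T^2/12$, and define the following functions of $(x,y)$:
\begin{equation}\label{eq:d}
  r=\frac{\sqrt{L_1}}T\|x-y\|,\qquad
  \phi=\frac1\delta\Bigl(r+\frac{r^2}2\Bigr),\qquad
  d=1-e^{-\phi}.
\end{equation}

\begin{Prop}\label{prop:logistic}
There is a coupling kernel $\hP$ for $P$ such that, on all of $\HH\times\HH$,
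\begin{equation}\label{eq:logistic}
  \hP d\leq d-\delta\,d(1-d).
\end{equation}
\end{Prop}

The proof uses the following coupling of the velocities.

\begin{Lem}\label{lem:gauss}
Let $\xi\in\HH$ and $s=|\cC^{1/2}\xi|$. Let $v\sim\mu_0$, and let $\omega$ be
independent of $v$ and uniform on $[0,1]$. Put
\[
  G=\bigl\{\omega\leq e^{-\langle\xi,v\rangle-s^2/2}\bigr\},\qquad
  \tilde v=\begin{cases}v+\cC\xi&\text{on }G,\\-v&\text{otherwise.}\end{cases}
\]
Then $\tilde v\sim\mu_0$ and $\Prb(G)\geq e^{-s-s^2/2}$.
\end{Lem}

\begin{proof}
Let $\mu_\pm=\mN(\pm\cC\xi,\cC)$. By \eqref{eq:CM}, the measure
$\Prb(G,\,v\in\cdot)$ is the minimum $\mu_0\wedge\mu_-$. Translation by $\cC\xi$
takes the pair $(\mu_0,\mu_-)$ to $(\mu_+,\mu_0)$, and $v\mapsto-v$ takes it to
$(\mu_0,\mu_+)$. Both bijections therefore take $\mu_0\wedge\mu_-$ to
$\mu_0\wedge\mu_+$. So replacing $v+\cC\xi$ by $-v$ on $G$ does not change the
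law of $\tilde v$, and $\tilde v$ has the law $\mu_0$ of $-v$. Finally,
$\E|\langle\xi,v\rangle|\leq s$, so Jensen's inequality gives
$\Prb(G)\geq\E e^{-|\langle\xi,v\rangle|-s^2/2}\geq e^{-s-s^2/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logistic}]
Given $(x,y)$, take $\xi$ from \eqref{eq:xi} and $(v,\tilde v)$ from
Lemma~\ref{lem:gauss}. Let $\hP((x,y),\cdot)$ be the law of
$(q_T(x,v),q_T(y,\tilde v))$. This pair is a Borel function of $(x,y,v,\omega)$,
so $\hP$ is a coupling kernel.

Proposition~\ref{prop:steer} gives $s\leq r$, whence
$\Prb(G)\geq e^{-\delta\phi}$. It also shows that on $G$ the new value of $r$ is
at most $(1-2\delta)r$, so the new value of $\phi$ is at most $(1-2\delta)\phi$.
Discarding the complement of $G$ and using $\phi\geq d$, we obtain
\[
  1-\hP d=\hP(e^{-\phi})\geq e^{-\delta\phi}e^{-(1-2\delta)\phi}
  =(1-d)\,e^{\delta\phi}\geq(1-d)(1+\delta d).\qedhere
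\]
\end{proof}

\section{Main Result}\label{sec:main}

We now combine \eqref{eq:lyap} and \eqref{eq:logistic}. In the statement, $\rho$
and $\trho$ are defined by \eqref{eq:rho} with the norm $|\cdot|_\gamma$.

\begin{Thm}\label{thm:main}
Let Assumptions~\ref{ass:C} and~\ref{ass:U} hold, let $T$ satisfy \eqref{eq:T},
and let $\varepsilon\in(0,1]$. Let
\[
  V(x)=|x|_\gamma^i\ \text{ with }i\geq1,\qquad\text{or}\qquad
  V(x)=e^{\eta|x|_\gamma^2}\ \text{ with }0<\eta<\frac{L_2}{16\lambda_1^{1-2\gamma}} .
\]
There are $C_1,C_2>0$, depending only on $\cC,\gamma,L_1,L_2,L_3,T,V$ and
$\varepsilon$, such that
\begin{equation}\label{eq:gap}
  \Wass_{\trho}(\nu_1P^n,\nu_2P^n)\leq C_1e^{-C_2n}\,\Wass_{\trho}(\nu_1,\nu_2)
\end{equation}
for all $n\geq0$ and all Borel probability measures $\nu_1,\nu_2$ on
$\HH_\gamma$. The measure $\mu$ is the only invariant probability measure of $P$.

Moreover, let $\Phi:\HH_\gamma\to\RR$ be differentiable, with
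\begin{equation}\label{eq:LPhi}
  L_\Phi:=\sup_{x\in\HH_\gamma}
  \frac{\max\{2|\Phi(x)|,\ \sqrt\varepsilon\,|D\Phi(x)|_{-\gamma}\}}{\sqrt{1+V(x)}}<\infty,
\end{equation}
and put $\bar\Phi=\Phi-\int\Phi\,d\mu$. Let $x\in\HH_\gamma$, and let $(X_k)$ be a
Markov chain with kernel $P$ and $X_0=x$. Then
\begin{gather}
  |P^n\bar\Phi(x)|\leq L_\Phi C_1e^{-C_2n}\int\sqrt{1+V(x)+V(y)}\,\mu(dy)
  \quad\text{for all }n\geq0,\label{eq:obs}\\
  \frac1n\sum_{k=1}^n\bar\Phi(X_k)\to0\ \text{ almost surely},\qquad
  \frac1{\sqrt n}\sum_{k=1}^n\bar\Phi(X_k)\Rightarrow\mN(0,\sigma^2(\Phi)),
  \label{eq:limits}
\end{gather}
where, with $g=\sum_{k\geq0}P^k\bar\Phi$,
\begin{equation}\label{eq:sigma}
  \sigma^2(\Phi)=\iint\bigl(g(y')-Pg(y)\bigr)^2P(y,dy')\,\mu(dy)<\infty .
\end{equation}
\end{Thm}

\begin{proof}
By Remark~\ref{rmk:gamma} we may take $\gamma=0$. Let $S(x,y)=V(x)+V(y)$. By
Proposition~\ref{prop:lyap}, $\hP S\leq\kappa S+2K$. Put $R=4K/(1-\kappa)$. The
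set $\{S\leq R\}$ is bounded, so there is $\beta\in(0,1)$ such that
$\delta(1-d)\geq\beta$ on it. Define
\[
  M=2K/\beta,\qquad \tilde d=\sqrt{d\,(M+S)} .
\]
The Cauchy--Schwarz inequality and \eqref{eq:logistic} give
\[
  (\hP\tilde d)^2\leq(\hP d)(M+\hP S)
  \leq\bigl(1-\delta(1-d)\bigr)\,\frac{M+\kappa S+2K}{M+S}\;\tilde d^{\,2}.
\]
The fraction is a decreasing function of $S$.

\smallskip
\noindent\textit{Case 1: $S\leq R$.} The first factor is at most $1-\beta$. The
fraction is at most its value at $S=0$, which is $1+\beta$. Their product is at
most $1-\beta^2$.

\smallskip
\noindent\textit{Case 2: $S>R$.} The first factor is at most $1$. The fraction is
at most its value at $S=R$, which is $1-2K/(M+R)$.

\smallskip
\noindent We have obtained the one-step contraction
\begin{equation}\label{eq:onestep}
  \hP\tilde d\leq e^{-C_2}\tilde d,\qquad
  C_2=\frac12\min\Bigl\{\beta^2,\frac{2K}{M+R}\Bigr\}.
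\end{equation}

From \eqref{eq:d}, $\frac12(r\wedge1)\leq d\leq\frac2\delta(r\wedge1)$. Since
$\|\cdot\|$ and $|\cdot|$ are equivalent, $\tilde d$ is bounded above and below
by positive multiples of $\trho$. Iterating \eqref{eq:onestep}, we find $C_1$
such that every chain $(X_n,Y_n)$ with kernel $\hP$ satisfies
\begin{equation}\label{eq:coupled}
  \E\trho(X_n,Y_n)\leq C_1e^{-C_2n}\,\E\trho(X_0,Y_0).
\end{equation}
Taking the infimum over couplings $(X_0,Y_0)$ of $\nu_1$ and $\nu_2$ proves
\eqref{eq:gap}.

The measure $\mu$ is invariant by Proposition~\ref{prop:inv}. If $\nu$ is also
invariant, then $\Wass_{\trho}(\nu,\mu)$ is finite by \eqref{eq:moment}, and
hence zero by \eqref{eq:gap}. As $\trho$ dominates the metric $\rho$, this forces
$\nu=\mu$. The statements about $\Phi$ follow from \eqref{eq:coupled} and this
uniqueness, by Lemma~\ref{lem:lip} and Proposition~\ref{prop:limits} below.
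\end{proof}

\begin{Rmk}\label{rmk:compare}
Theorem~\ref{thm:main} contains \cite[Theorem~6.1]{GM22}. That theorem gives the
conclusions for some $\varepsilon>0$, with the same variance \eqref{eq:sigma},
when
\[
  T\leq\min\Bigl\{\frac1{\sqrt{2\Lambda}},\frac{\sqrt{L_2}}{2\sqrt6\,\Lambda}\Bigr\},
  \qquad
  \eta<\Bigl[2\operatorname{Tr}(\cC^{1-2\gamma})
  \Bigl(\frac{32}{L_2}+\frac{67}8T^2\Bigr)\Bigr]^{-1}.
\]
Here the bound on $\eta$ is the explicit one from \cite[Section~4]{GM22}. Both
ranges lie inside ours. Our restriction on $\eta$ enters only through
Proposition~\ref{prop:lyap}, so the proof applies to every $\eta>0$ for which
\eqref{eq:lyap} holds.
\end{Rmk}

\section{Outlook}\label{sec:outlook}

The gradient structure of the force was used only to identify the invariant
measure. The passage from Proposition~\ref{prop:steer} to \eqref{eq:coupled} uses
nothing specific to HMC. It needs a Lyapunov function with bounded sublevel sets,
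and a shift of the Gaussian noise that contracts the separation and has
Cameron--Martin norm at most proportional to that separation.

The rate in \eqref{eq:onestep} is explicit but small. If $\{V\leq R\}$ lies in
the centered ball of radius $R_V$, one may take
\[
  \beta=\frac{T^2}{12}
  \exp\Bigl(-\frac{24\sqrt{L_1}R_V}{T^3}-\frac{24L_1R_V^2}{T^4}\Bigr).
\]
An exponent of order $R_V^2/T^4$ also appears in \cite{GM22}, and we do not claim
to improve on the quantitative bounds of \cite{BE21}. Like both earlier proofs,
ours requires exact dynamics and a short integration time. We have not revisited
the separate results of \cite{GM22} on general mass matrices in finite dimensions
and on the advection--diffusion inverse problem.

\appendix

\section{Consequences for observables}\label{sec:obs}

We work in the setting of Theorem~\ref{thm:main}, with $\gamma=0$. The first
lemma is the elementary observation of \cite[Appendix~A]{GM22} that
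\eqref{eq:LPhi} is a Lipschitz condition.

\begin{Lem}\label{lem:lip}
If \eqref{eq:LPhi} holds, then
\begin{equation}\label{eq:lip}
  |\Phi(x)-\Phi(y)|\leq L_\Phi\,\trho(x,y)\qquad\text{for all }x,y\in\HH .
\end{equation}
\end{Lem}

\begin{proof}
Let $W=\sqrt{1+V(x)+V(y)}$. If $|x-y|\geq\varepsilon$, use
$|\Phi(x)|+|\Phi(y)|\leq L_\Phi W$. Otherwise, note that $V\leq V(x)+V(y)$ on the
segment from $x$ to $y$. The mean value inequality gives
$|\Phi(x)-\Phi(y)|\leq L_\Phi W|x-y|/\sqrt\varepsilon$. This is at most
$L_\Phi\trho(x,y)$ because $|x-y|<\varepsilon\leq1$.
\end{proof}

We use two classical theorems on stationary sequences.
\begin{itemize}
\item[(a)] If a Markov kernel has a unique invariant probability measure $\mu$,
  then the chain started from $\mu$ is stationary and ergodic. By Birkhoff's
  theorem, time averages of any $f\in L^1(\mu)$ converge almost surely to
  $\int f\,d\mu$ \cite[Section~5.2]{DMPS18}.
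\item[(b)] If $(\Delta_k)$ is a stationary ergodic sequence of square integrable
  martingale differences, then
  $n^{-1/2}\sum_{k=1}^n\Delta_k\Rightarrow\mN(0,\E\Delta_1^2)$ \cite{Bil61}.
\end{itemize}

\begin{Prop}\label{prop:limits}
If $\Phi$ satisfies \eqref{eq:lip} for some constant $L_\Phi$, then
\eqref{eq:obs}--\eqref{eq:sigma} hold.
\end{Prop}

\begin{proof}
By \eqref{eq:lip}, $|\Phi|$ is at most a multiple of $\sqrt{1+V}$, which lies in
$L^2(\mu)$ by \eqref{eq:moment}. The assertions depend only on the law of
$(X_k)$. We may therefore take it to be the first component of the chain
$(X_k,Y_k)$ with kernel $\hP$, $X_0=x$ and $Y_0\sim\mu$. Then $(Y_k)$ is
stationary and ergodic by (a). By \eqref{eq:lip} and \eqref{eq:coupled},
\[
  \E|\Phi(X_k)-\Phi(Y_k)|\leq L_\Phi C_1e^{-C_2k}\int\sqrt{1+V(x)+V(y)}\,\mu(dy).
\]
This proves \eqref{eq:obs}. It also shows that
$\sum_k|\Phi(X_k)-\Phi(Y_k)|<\infty$ almost surely, so it suffices to prove
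\eqref{eq:limits} for $(Y_k)$. The SLLN is then (a).

By \eqref{eq:obs} and \eqref{eq:moment}, $\sum_k|P^k\bar\Phi|$ is at most a
multiple of $\sqrt{1+V}$. Hence $g$ and $Pg$ lie in $L^2(\mu)$, and
$g-Pg=\bar\Phi$. With $\Delta_k=g(Y_k)-Pg(Y_{k-1})$,
\[
  \sum_{k=1}^n\bar\Phi(Y_k)=\sum_{k=1}^n\Delta_k+Pg(Y_0)-Pg(Y_n).
\]
The last two terms are bounded in $L^2$, uniformly in $n$. The $\Delta_k$ are
stationary ergodic martingale differences with variance \eqref{eq:sigma}, so (b)
gives the CLT.
\end{proof}

\end{document}
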